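# Limits of Bethe subalgebras in the Yangian of a simple Lie algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Ilin–Rybnikov conjecture that, for every complex simple Lie algebra $\mathfrak g$, the limits of Bethe subalgebras of the Yangian $Y(\mathfrak g)$ are parametrized by the minimal wonderful model of the toric root arrangement. We describe every limit explicitly and show that it is a polynomial algebra and a maximal commutative subalgebra. We also prove that a limit is determined by its elements of degree at most three, and that the Yangian is a free module over every limit.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra of rank $n$, with Cartan subalgebra $\mathfrak h$, root system $\Phi$ and Weyl group $W$. Let $T$ be the maximal torus of the adjoint group $G$, and let $T^{reg}$ be the complement of the hypersurfaces $e^\alpha=1$, $\alpha\in\Phi$.

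The Yangian $Y=Y(\mathfrak g)$ has a filtration by finite-dimensional spaces $Y_N$. It contains commutative *Bethe subalgebras* $B(C)$, $C\in T^{reg}$. Let $Z_N$ be the closure of the image of
$$C\mapsto (B(C)\cap Y_r)_{r\le N}$$
in the appropriate product of Grassmannians. The points of $\varprojlim Z_N$ define the *limit Bethe subalgebras*.

Let $\overline T$ be the toric variety of the fan of Weyl chambers. Let $\pi:X\to\overline T$ be obtained by blowing up, in order of increasing dimension, the indecomposable connected components of intersections of the hypersurfaces $e^\alpha=1$. This is the minimal wonderful model [DP, DG].

A point of $X$ is a pair $x=(c,y)$. Here $c\in\overline T$, and $y$ is a point of the De Concini–Procesi variety $M_{\Phi_c}$ of the root system $\Phi_c=\{\alpha:e^\alpha(c)=1\}$; see §2.3.

### Previously known results

Ilin and Rybnikov [IR1] proved that for $\mathfrak{gl}_m$ the parameter space of limits is $\overline{M_{0,m+2}}$, which is $X$ in type $A_{m-1}$. They also proved that all these limits are polynomial and maximal commutative. They conjectured that the parameter space is $X$ for every $\mathfrak g$. The following has been proved since for general $\mathfrak g$.

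* For $C\in T^{reg}$, the algebra $B(C)$ is polynomial [IR2] and maximal commutative [Il]. The paper [IR2] also attaches an algebra $B(c)$ to each $c\in\overline T$. In general it is smaller than a limit subalgebra.
* The limit along $C_0\exp(\varepsilon\chi)$ is computed in [IR3, Theorem B], for $C_0\in T$ and $\chi$ outside a countable union of proper closed subsets.
* The *quadratic parts* of the $B(C)$ extend to a morphism from $X$ to a Grassmannian. This morphism is finite, and it is injective in the classical types [IR4, Theorem A]; see also [Pe].

The paper [IR4] restates the conjecture for the full algebras, including the assertion that distinct points give distinct algebras, and announces a proof as future work. I know of no proof in the literature.

For shift of argument subalgebras of $S(\mathfrak g)$ and $U(\mathfrak g)$, the limits are described in [Sh, Ta, AFV, HKRW]. Freeness as a module is known over the Gelfand–Tsetlin subalgebra [Ov] and over shift of argument subalgebras with regular parameter [Mo].

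### The new result

**Theorem.** *For every simple $\mathfrak g$ there are commutative subalgebras $B_x\subset Y$, $x\in X$, with $B_C=B(C)$ for $C\in T^{reg}$, such that the following hold.*

**(a)** *For each $N$, the spaces $B_x\cap Y_N$ form an algebraic vector subbundle of $X\times Y_N$. The map $x\mapsto B_x\cap Y_3$ is a closed embedding of $X$ in a Grassmannian. Hence $Z_N\cong X$ for all $N\ge3$, and the $B_x$ are exactly the limit Bethe subalgebras.*

**(b)** *Each $B_x$ is a polynomial algebra with $n$ generators in every positive degree. It is maximal commutative in $Y$, and $\operatorname{gr}B_x$ is maximal Poisson commutative in $\operatorname{gr}Y$.*

**(c)** *Let $x=(c,y)$ and $\mathfrak z=\mathfrak h\oplus\bigoplus_{\alpha\in\Phi_c}\mathfrak g_\alpha$. Let $\mathcal A_y\subset U(\mathfrak z)$ be the limit quantum shift of argument subalgebra attached to $y$. Then $B_x\cap U(\mathfrak g)=\mathcal A_y$, and multiplication gives*
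$$B_x\cong B(c)\otimes_{ZU(\mathfrak z)}\mathcal A_y .$$

**(d)** *$Y$ is free as a left and as a right $B_x$-module.*

Parts (a)–(c) prove the conjecture and extend the main results of [IR1] to all types. The degree bound in (a) and part (d) go beyond the conjecture, and are not in [IR1] even in type A. The bound $3$ cannot in general be lowered to $2$ (§7). The proof of (d) also shows that $U(\mathfrak g)$ is free over every limit shift of argument subalgebra.

The centralizer construction of [IR1] is not used. We first find all classical limits using a slice that extends to the boundary of $\overline T$ (§§3–4). The quantum family is then the graph of a rational homomorphism of vector bundles on $X$, so it suffices to exclude poles at general points of divisors (§§5–6). Part (d) follows from an isotropy argument (§8).

## 2. Preliminaries

### 2.1. Conventions

An invariant form $(\,,)$ identifies $\mathfrak g$ with $\mathfrak g^*$ and $\mathfrak h$ with $\mathfrak h^*$. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and put $t_\alpha=e_\alpha e_{-\alpha}\in S(\mathfrak g)$.

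For a closed root subsystem $\Psi$, put $\mathfrak l_\Psi=\mathfrak h\oplus\bigoplus_{\alpha\in\Psi}\mathfrak g_\alpha$. Let $W_\Psi$ be its Weyl group and $\mathfrak h_\Psi$ the span of $\Psi$. Superscripts such as $v^{\mathfrak l}$ denote orthogonal projection.

Let $P_1,\dots,P_n$ be basic invariants of $\mathfrak l=\mathfrak l_\Psi$, of degrees $d_i$. We choose each to be a function on one simple factor or a linear function on the centre. We use the following classical facts, mostly due to Kostant [Ko].

* At a regular $v\in\mathfrak l$, the gradients $\nabla P_i(v)$ form a basis of the centralizer of $v$.
* The non-regular elements have codimension at least $3$.
* If $\mathfrak b$ is a Borel subalgebra containing $\mathfrak h$ and $f$ is the sum of the negative simple root vectors, then $f+\mathfrak b$ consists of regular elements.
* There are $\#\{i:d_i>j\}$ roots of height $j\ge1$. In particular $\sum d_i=\dim\mathfrak b$.

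**Jets.** For a vector space $V$, let $J(V)$ be the algebra of polynomial functions of $v(z)=\sum_{r\ge1}v_rz^r\in zV[[z]]$, graded by $\deg v_r=r$. For a function germ $F$ at $0$, let $F^{(r)}\in J(V)$ be the coefficient of $z^r$ in $F(v(z))$.

A holomorphic germ $(V,0)\to(V',0)$ induces a graded homomorphism $J(V')\to J(V)$. If $F$ is a power series in germs $F_i-F_i(0)$, then $F^{(r)}$ is a polynomial in the $F_i^{(s)}$. We regard $S(\mathfrak l)$ as the subalgebra $\mathbb C[v_1]\subset J(\mathfrak l)$.

**Limits.** Let $V(\varepsilon)$, $0<|\varepsilon|\ll1$, be subspaces of a finite-dimensional space. We write $\lim V(\varepsilon)$ for the set of values $a(0)$ of holomorphic functions with $a(\varepsilon)\in V(\varepsilon)$ for $\varepsilon\neq0$. For an arc in a Grassmannian this is the usual limit. Limits of graded algebras are taken degree by degree, and are again algebras.

### 2.2. The Yangian

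We use the following facts from [IR2]; see also [IR3, §§2–3].

**(Y1)** We have $U(\mathfrak g)\subset Y$ and $Y_1=\mathbb C\oplus\mathfrak g$. The algebra $R=\operatorname{gr}Y$ is the graded Poisson algebra of functions on the congruence subgroup $G_1[[z]]$, where $z=u^{-1}$. Writing its points as $g=\exp(\sum_{r\ge1} g_rz^r)$ identifies $R$ with $J(\mathfrak g)$.

We normalize the form so that $p\in\mathfrak g$ has symbol $(p,g_1)$. The bracket with this symbol is the infinitesimal conjugation action. The linear part of the bracket is that of the current algebra:
$$\{(p,g_r),(p',g_s)\}=([p,p'],g_{r+s-1})+(\text{terms at least quadratic in }g_1,g_2,\dots).$$

**(Y2)** As a $\mathfrak g$-module, the fundamental $Y$-module $(V_i,\rho_i)$ is the sum of $V_{\omega_i}$ and irreducible modules of smaller highest weights. There is a $\mathfrak g$-invariant series $T^i(u)\in\operatorname{End}V_i\otimes Y[[u^{-1}]]$. Its coefficient of $u^{-r}$ has entries in $Y_r$, and the degree $r$ symbol of this coefficient is the coefficient of $z^r$ in $\rho_i(g)$.

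**(Y3)** For $C\in T$, lifted to the torus $\widetilde T$ of the simply connected group $\widetilde G$, the coefficients of the series $\operatorname{tr}\rho_i(C)T^i(u)$ commute. By definition they generate $B(C)$.

The variety $\overline T$ is covered by charts $\mathbb C^n$, one for each system of simple roots, with coordinates $q_i=e^{-\alpha_i}$. Each $e^\alpha$ extends to a morphism $\overline T\to\mathbb P^1$, and these morphisms separate points.

On a chart, the operator $\rho_i^\circ(C)=e^{-\omega_i}(C)\rho_i(C)$ is polynomial in the $q_j$. For $c$ in the chart, let $B(c)$ be generated by the coefficients of the series $\operatorname{tr}\rho_i^\circ(c)T^i(u)$. A change of chart only rescales these series, and $B(c)$ is commutative by continuity. By (Y2), $\operatorname{gr}B(c)$ contains the coefficients $f_{i,c}^{(r)}$ of the functions
$$f_{i,c}(g)=\operatorname{tr}\rho_i^\circ(c)\rho_i(g).$$

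### 2.3. The wonderful model

A *flat* of a root system $\Psi$ is its intersection with a linear subspace. An element $\chi\in\mathfrak h$ that is regular for $\Psi$ defines, by orthogonal projection, a point
$$[\chi]\in\prod_\Theta\mathbb P(\mathfrak h_\Theta),$$
where $\Theta$ runs over the irreducible flats. Let $M_\Psi$ be the closure of the set of these points. It is the product of the corresponding varieties for the irreducible components of $\Psi$, and $M_\emptyset$ is a point.

By [DP], $M_\Psi$ is smooth. The minimal wonderful model of the root arrangement in $\mathfrak h_\Psi$ is the closure of the graph of $\chi\mapsto[\chi]$. It is the total space of the sum of the tautological line bundles on $M_\Psi$ indexed by the irreducible components of $\Psi$.

Fix $c\in\overline T$. On a small neighbourhood $U$ of $c$, define a submersion $\xi:U\to\mathfrak h_{\Phi_c}$ by
$$\alpha(\xi(C))=\log e^\alpha(C)\quad(\alpha\in\Phi_c),\qquad \xi(c)=0.$$
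The toric arrangement in $U$ is the pullback of the root arrangement of $\Phi_c$. So $\pi^{-1}(U)$ is the closure of the graph of $C\mapsto[\xi(C)]$ in $U\times M_{\Phi_c}$. In particular, $X$ is smooth, and the scheme-theoretic fibre $\pi^{-1}(c)$ is $M_{\Phi_c}$.

An *arc to $x$* is a holomorphic arc $C(\varepsilon)$ in $X$ with $C(0)=x$ and $C(\varepsilon)\in T^{reg}$ for $\varepsilon\ne0$.

## 3. Shift of argument algebras

Let $\mathfrak l=\mathfrak l_\Psi$ and $\eta\in\mathfrak h$. As $P$ runs over the invariants of $\mathfrak l$, define:

* $I(\mathfrak l,\eta)\subset J(\mathfrak l)$, generated by the coefficients of $P(\eta+v(z))$;
* $A(\mathfrak l,\eta)\subset S(\mathfrak l)$, generated by the coefficients of $P(\eta+zv_1)$.

The second is the shift of argument algebra, which is Poisson commutative [MF]. It is the image of the first under the projection $\operatorname{pr}:J(\mathfrak l)\to S(\mathfrak l)$ that kills $v_2,v_3,\dots$. Adding a central element to $\eta$ changes neither algebra.

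A point $y\in M_\Psi$ determines a chain of flats $\Psi=\Psi_0\supsetneq\dots\supsetneq\Psi_m=\emptyset$ as follows. For each irreducible component $\Theta$ of $\Psi_k$, choose a nonzero vector on the line $y_\Theta$. Let $\eta_k$ be the sum of these vectors, and put
$$\Psi_{k+1}=\{\alpha\in\Psi_k:\alpha(\eta_k)=0\},\qquad \mathfrak l_k=\mathfrak l_{\Psi_k}.$$
Let $A_y\subset S(\mathfrak l)$ be generated by $\mathfrak h$ and the algebras $A(\mathfrak l_k,\eta_k)$, $0\le k<m$. It does not depend on the chosen vectors, and $A_{[\chi]}=A(\mathfrak l,\chi)$.

Suppose $\Psi\neq\emptyset$, and write $\mathfrak l=\mathfrak m_1\oplus\mathfrak l_1$ as an orthogonal sum. For $\eta\in\mathfrak h$ near $\eta_0$, the map
$$\mathfrak m_1\oplus\mathfrak l_1\to\mathfrak l,\qquad(\mu,v)\mapsto e^{\operatorname{ad}\mu}(\eta+v)-\eta \tag{1}$$
has invertible differential $(\mu,v)\mapsto[\mu,\eta]+v$ at $0$. The second component of its inverse induces a homomorphism $\psi_\eta:J(\mathfrak l_1)\to J(\mathfrak l)$. This homomorphism is holomorphic in $\eta$ and restricts to the inclusion on $S(\mathfrak l_1)$.

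It sends the coefficients of $P|_{\mathfrak l_1}(\eta+v(z))$ to those of $P(\eta+v(z))$. The former generate $I(\mathfrak l_1,\eta)$, because $\mathfrak h/W_{\Psi_1}\to\mathfrak h/W_\Psi$ is étale at $\eta$. Thus
$$I(\mathfrak l,\eta)=\psi_\eta I(\mathfrak l_1,\eta). \tag{2}$$

**Lemma 1.** *Let $\xi(\varepsilon)$ be a holomorphic arc in $\mathfrak h$, regular for $\Psi$ when $\varepsilon\neq0$. Suppose that $\xi(0)$ is central in $\mathfrak l$ and $[\xi(\varepsilon)]\to y$. Then $A_y\subset\lim I(\mathfrak l,\xi(\varepsilon))$.*

*Proof.* We use induction on $|\Psi|$. If $\Psi=\emptyset$, then $I(\mathfrak l,\xi)=J(\mathfrak h)$ and there is nothing to prove.

Otherwise, discard the central component and write $\xi(\varepsilon)=\sum_j\varepsilon^{k_j}\eta^j(\varepsilon)$. Here $\eta^j$ lies in the $j$-th simple factor, $k_j\ge1$, and $\eta^j(0)\ne0$. Put $\eta(\varepsilon)=\sum_j\eta^j(\varepsilon)$. Then $[\eta(\varepsilon)]=[\xi(\varepsilon)]$, and we may take $\eta_0=\eta(0)$.

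Let $s_\varepsilon$ be the endomorphism of $J(\mathfrak l)$ that multiplies $v_r$ by $\varepsilon^{k_j(r-1)}$ on the $j$-th simple factor and by $\varepsilon^{r-1}$ on the centre. Then $s_0=\operatorname{pr}$. For $P$ homogeneous of degree $d$ we have
$$P(\delta\eta+v(z))=\delta^dP\Big(\eta+\sum_r\delta^{r-1}v_r\,(z/\delta)^r\Big).$$
Hence $I(\mathfrak l,\xi(\varepsilon))=s_\varepsilon I(\mathfrak l,\eta(\varepsilon))$ for $\varepsilon\neq0$, and so
$$\lim I(\mathfrak l,\xi(\varepsilon))\supset\operatorname{pr}\big(\lim I(\mathfrak l,\eta(\varepsilon))\big).$$

The right side contains $\operatorname{pr}I(\mathfrak l,\eta_0)=A(\mathfrak l,\eta_0)$. Let $y'\in M_{\Psi_1}$ be the projection of $y$. Since $\eta_0$ is central in $\mathfrak l_1$, induction gives $A_{y'}\subset\lim I(\mathfrak l_1,\eta(\varepsilon))$. By (2), the right side also contains $\operatorname{pr}\psi_{\eta_0}(A_{y'})=A_{y'}$. These two algebras generate $A_y$. ∎

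The next lemma is due to Shuvalov [Sh] and Tarasov [Ta]. We include a short proof, which uses Tarasov's idea of restricting to $f+\mathfrak b$.

**Lemma 2.** *$A_y$ is a polynomial algebra with generators of degrees $1,\dots,d_i$ for each $i=1,\dots,n$. It is maximal Poisson commutative in $S(\mathfrak l)$.*

*Proof.* Choose an arc as in Lemma 1. Applying $\operatorname{pr}$ gives $A_y\subset\lim A(\mathfrak l,\xi(\varepsilon))$. So $A_y$ is Poisson commutative, and its Hilbert series is coefficientwise at most
$$\prod_i\prod_{j=1}^{d_i}(1-t^j)^{-1}.\tag{3}$$

Choose simple roots of $\Psi$ such that every flat $\Psi_k$ is spanned by simple roots. Let $\mathfrak b$ and $f$ be as in §2.1, and let $\mathfrak l=\bigoplus\mathfrak l^j$ be the grading by height. Give the coordinates on $\mathfrak l^j$ degree $j+1$. Then $\mathbb C[f+\mathfrak b]$ has Hilbert series (3). Since $A_y$ consists of $T$-invariants, the restriction map $A_y\to\mathbb C[f+\mathfrak b]$ is graded.

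To prove that this map is onto, it suffices to show that the span $V$ of the gradients at $f$ of elements of $A_y$ contains the opposite Borel subalgebra. Clearly $\mathfrak h\subset V$.

Fix $k$. Put $f_k=f^{\mathfrak l_k}$, and let $\mathfrak u$ be spanned by the $e_{-\alpha}$ with $\alpha\in\Psi_k^+\setminus\Psi_{k+1}$. Any $a_j\in\mathfrak u\cap\mathfrak l^{-j}$ extends to a sequence $a_i\in\mathfrak l_k\cap\mathfrak l^{-i}$, $i\ge0$, with
$$[\eta_k,a_{i+1}]+[f_k,a_i]=0.$$
For increasing $i$, use that $[f_k,\mathfrak u]\subset\mathfrak u$ and that $\operatorname{ad}\eta_k$ is invertible on $\mathfrak u$. For decreasing $i$, use that $\operatorname{ad}f_k$ maps $\mathfrak l_k\cap\mathfrak l^{-i}$ onto $\mathfrak l_k\cap\mathfrak l^{-i-1}$.

The polynomial $\sum a_iw^i$ commutes with $\eta_k+wf_k$, which is regular in $\mathfrak l_k$ for $w\ne0$. So it is a combination of the gradients of invariants of $\mathfrak l_k$ at $\eta_k+wf_k$, and these lie in $V$. This holds for all $w\neq 0$, so $a_j\in V$.

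Thus restriction is onto, and by (3) it is an isomorphism. This proves the first assertion.

Let $F$ Poisson commute with $A_y$. A Poisson commutative subalgebra of $S(\mathfrak l)$ has transcendence degree at most $\dim\mathfrak b$, so $F$ is algebraic over $A_y$. Subtracting an element of $A_y$, we may assume $F|_{f+\mathfrak b}=0$. If $F\neq0$, an equation of minimal degree for $F$ over $A_y$ has a nonzero constant term. That term vanishes on $f+\mathfrak b$, a contradiction. ∎

Call $y\in M_\Psi$ *good* if $y=[\chi]$ for a regular $\chi$, and $A_y$ is the Poisson centralizer in $S(\mathfrak l)$ of its own quadratic part. By Rybnikov's theorem [R1, Theorem 1], $[\chi]$ is good for all $\chi$ outside a countable union of proper Zariski closed subsets.

Call $(c,y)\in X$ good if $y$ is good. Then **good points are dense in every fibre of $\pi$.**

## 4. The classical family

Fix $c\in\overline T$ and a chart containing it. Put $\mathfrak z=\mathfrak l_{\Phi_c}$ and $\mathfrak m=\mathfrak z^\perp$. From now on the $P_i$ are basic invariants of $\mathfrak z$.

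For $C\in\overline T$ near $c$, define operators $a_C,b_C$ on $\mathfrak m$ by their eigenvalues on $\mathfrak g_\alpha$:
$$(a_C,b_C)=\begin{cases}(1,\ e^\alpha(C))&\text{if }e^\alpha(c)=0,\\ (e^{-\alpha}(C),\ 1)&\text{otherwise.}\end{cases}$$
They are holomorphic in $C$, and $a_C-b_C$ is invertible. For $C\in T$ we have $b_C=\operatorname{Ad}_C\circ\, a_C$.

With $\xi=\xi(C)$ as in §2.3, put
$$\Gamma_C(\mu,v)=e^{a_C\mu}\,e^{-\xi}e^{\xi+v}\,e^{-b_C\mu},\qquad \mu\in\mathfrak m,\ v\in\mathfrak z.$$
The differential of $\Gamma_c$ at $0$ is $(\mu,v)\mapsto(a_c-b_c)\mu+v$. So for $C$ near $c$, $\Gamma_C$ is a biholomorphic germ $(\mathfrak m\oplus\mathfrak z,0)\to(\widetilde G,1)$. It gives a graded isomorphism
$$R\cong J(\mathfrak m)\otimes J(\mathfrak z),\tag{4}$$
and hence an embedding $\phi_C:J(\mathfrak z)\to R$ that is holomorphic in $C$.

By cyclicity of the trace,
$$f_{i,C}(\Gamma_C(\mu,v))=\operatorname{tr}\big(\rho_i^\circ(C)\rho_i(e^{-\xi})\,\rho_i(e^{\xi+v})\big).\tag{5}$$
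This holds for $C\in T$, and by continuity for all $C$ near $c$. The operator $\rho_i^\circ(C)\rho_i(e^{-\xi})$ commutes with $\mathfrak z$, so (5) is an entire $\mathfrak z$-invariant function of $\xi+v$.

Put $\kappa_\alpha=(1+e^\alpha)/(1-e^\alpha)$. This function is regular at $c$ for $\alpha\notin\Phi_c$. Let $\kappa_c$ be the operator on $\mathfrak m$ with eigenvalue $\kappa_\alpha(c)$ on $\mathfrak g_\alpha$.

**Lemma 3.**

1. *The elements $f_{i,c}^{(r)}$ generate $\phi_cI(\mathfrak z,0)$.*
2. *For $C\in T^{reg}$, the $f_{i,C}^{(r)}$ with $r\ge1$ freely generate $\operatorname{gr}B(C)$. If moreover $C$ is near $c$, then $\operatorname{gr}B(C)=\phi_CI(\mathfrak z,\xi(C))$.*
3. *The map $\phi_c$ is $\mathfrak z$-equivariant, and*
$$\phi_c(v_1)=g_1^{\mathfrak z},\qquad\phi_c(v_2)=g_2^{\mathfrak z}+\tfrac14[g_1^{\mathfrak m},\kappa_cg_1^{\mathfrak m}]^{\mathfrak z}.\tag{6}$$

*Proof.* (1) By (5) and Chevalley's restriction theorem, it suffices to show that the functions $h\mapsto f_{i,c}(e^h)$ are local coordinates on $\mathfrak h/W_{\Phi_c}$ at $0$.

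Let $\Sigma=\{i:q_i(c)\ne0\}$. Let $\Phi_\Sigma$ be the corresponding root subsystem, which contains $\Phi_c$, and let $W_\Sigma$ be its Weyl group. Choose $\tilde c\in\widetilde T$ with $q_i(\tilde c)=q_i(c)$ for $i\in\Sigma$ and with the other $q_i(\tilde c)$ general. Then $e^\alpha(\tilde c)=1$ exactly for $\alpha\in\Phi_c$. Centralizers of semisimple elements of $\widetilde G$ are connected [St], so the stabilizer of $\tilde c$ in $W$ is $W_{\Phi_c}\subset W_\Sigma$.

Let $\chi_i$ be the part of the character of $V_i$ formed by the weights in $\omega_i+\mathbb Z\Phi_\Sigma$. Then
$$f_{i,c}(e^h)=e^{-\omega_i}(\tilde c)\,\chi_i(\tilde ce^h).$$
Each $\chi_i$ is $W_\Sigma$-invariant and equals $e^{\omega_i}$ plus lower terms. For $i\notin\Sigma$ there are no lower terms. The usual triangularity with respect to orbit sums gives
$$\mathbb C[\widetilde T]^{W_\Sigma}=\mathbb C[\chi_i\ (i\in\Sigma),\ \chi_j^{\pm1}\ (j\notin\Sigma)].$$
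So the $\chi_i$ are coordinates on $\widetilde T/W_\Sigma$. The map $h\mapsto\tilde ce^h$ identifies the germ of $\mathfrak h/W_{\Phi_c}$ at $0$ with the germ of $\widetilde T/W_\Sigma$ at $\tilde c$. This proves (1).

(2) Apply (1) at the point $C\in T^{reg}$ itself, where $\mathfrak z=\mathfrak h$. The $f^{(r)}_{i,C}$ then generate a copy of $J(\mathfrak h)$, whose Hilbert series is $\prod_{r\ge1}(1-t^r)^{-n}$. So they are algebraically independent. They are the symbols of commuting generators of $B(C)$, so they generate $\operatorname{gr}B(C)$.

Now let $C$ be near $c$. Expanding the entire function (5) as a convergent series of invariant polynomials in $\xi+v$ gives $\operatorname{gr}B(C)\subset\phi_CI(\mathfrak z,\xi)$. The latter algebra is generated by $n$ elements in each positive degree, so equality holds.

(3) We have $\xi(c)=0$, and $a_c,b_c$ commute with $\operatorname{ad}\mathfrak z$. This gives equivariance. Since $[\mathfrak z,\mathfrak m]\subset\mathfrak m$, the Campbell–Hausdorff formula gives
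$$g_1=(a_c-b_c)\mu_1+v_1,\qquad g_2^{\mathfrak z}=v_2-\tfrac12[a_c\mu_1,b_c\mu_1]^{\mathfrak z}.$$
Substituting $a_c\mu_1=\frac12(\kappa_c+1)g_1^{\mathfrak m}$ and $b_c\mu_1=\frac12(\kappa_c-1)g_1^{\mathfrak m}$ gives (6). ∎

Let $H_{i,k}$ be the coefficient of $z^k$ in $P_i(v_1+v_2z+\cdots)$. It has degree $d_i+k$, and the $H_{i,k}$ with $k\ge0$ generate $I(\mathfrak z,0)$. For $k\ge1$,
$$H_{i,k}=(\nabla P_i(v_1),v_{k+1})+(\text{a polynomial in }v_1,\dots,v_k).\tag{7}$$
Under (4), $S(\mathfrak g)$ corresponds to $\mathbb C[\mu_1,v_1]$. So (7) shows that the $\phi_c(H_{i,k})$ with $k\ge1$ are algebraically independent over $S(\mathfrak g)$. Let $E_c$ be the algebra they generate.

For $x=(c,y)$ define
$$D_x=E_c\otimes A_y\subset R.$$
We have $\phi_cI(\mathfrak z,0)=E_c\otimes S(\mathfrak z)^{\mathfrak z}\subset D_x$, and
$$D_x\cap S(\mathfrak g)=A_y.\tag{8}$$
By Lemma 2, $D_x$ is a polynomial algebra with $n$ generators in each positive degree.

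**Proposition 4.** *The graded pieces $(D_x)_N$ form an algebraic subbundle $\mathcal D_N\subset X\times R_N$. Over $C\in T^{reg}$ we have $D_C=\operatorname{gr}B(C)$.*

*Proof.* The second assertion is contained in Lemma 3. Let $C(\varepsilon)$ be an arc to $x=(c,y)$, and put $\xi(\varepsilon)=\xi(C(\varepsilon))$. The algebra $\lim I(\mathfrak z,\xi(\varepsilon))$ contains $I(\mathfrak z,0)$, and by Lemma 1 it contains $A_y$. By Lemma 3, $\lim\operatorname{gr}B(C(\varepsilon))\supset D_x$. Equality follows by comparing dimensions.

Consider the closure in $X\times\operatorname{Gr}(R_N)$ of the graph of the morphism $C\mapsto(\operatorname{gr}B(C))_N$. Each of its points is reached by an arc, so it projects bijectively onto $X$. The projection is proper and birational, and $X$ is smooth. By Zariski's main theorem it is an isomorphism. ∎

## 5. Poisson centralizers

The passage to lowest-order terms in the next proof is the "second filtration" of [IR3].

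**Proposition 5.** *The Poisson centralizer of $E_c$ in $R$ is $E_c\otimes S(\mathfrak z)$.*

*Proof.* By Lemma 3, $E_c$ lies in $\operatorname{gr}B(c)$ and consists of $\mathfrak z$-invariants. So $E_c\otimes S(\mathfrak z)$ centralizes $E_c$.

For the converse, take terms of lowest order in $g_1,g_2,\dots$, each variable having order one. This operation preserves dimensions of subspaces of $R_N$. By (Y1), it takes commuting elements to elements that commute for the linear bracket
$$\{F,F'\}_0=\sum_{r,s}(g_{r+s-1},[\nabla_rF,\nabla_sF']),$$
where $\nabla_r$ is the gradient in $g_r$.

The lowest term of $\phi_c(H_{i,k})$ is $H_{i,k}(g_1^{\mathfrak z},g_2^{\mathfrak z},\dots)$, which we again denote by $H_{i,k}$. These elements commute for $\{\,,\}_0$. By comparing dimensions, it suffices to prove:

> If $\{H_{i,1},F\}_0=0$ for all $i$, then $F\in S(\mathfrak z)[H_{j,k}:k\ge1]$.

Put $N_i=\nabla P_i(g_1^{\mathfrak z})$, so that $H_{i,1}=(N_i,g_2)$. Put $N_i'=\nabla_1H_{i,1}$, which depends only on $g_1^{\mathfrak z}$ and $g_2^{\mathfrak z}$. Then
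$$\{H_{i,1},F\}_0=\sum_s\Big((g_s,[N_i',\nabla_sF])+(g_{s+1},[N_i,\nabla_sF])\Big).\tag{9}$$
For general $g_1$, the $N_i$ form a basis of a Cartan subalgebra $\mathfrak c$ of $\mathfrak z$. It is also a Cartan subalgebra of $\mathfrak g$.

Let $F$ depend only on $g_1,\dots,g_m$, where $m\ge2$. We use induction on $m$. The coefficient of $g_{m+1}$ in (9) gives $[N_i,\nabla_mF]=0$ for all $i$. Hence $\nabla_mF\in\operatorname{span}(N_i)$ for general $g_1$, and by continuity whenever $g_1^{\mathfrak z}$ is regular in $\mathfrak z$.

Over that open set, $F$ is therefore a polynomial in the $(N_i,g_m)$ whose coefficients are regular functions of $g_1,\dots,g_{m-1}$. The complement has codimension at least $3$, so the coefficients are polynomials. By (7) we can write
$$F=\sum_\nu F_\nu H^\nu,\qquad H^\nu=\prod_jH_{j,m-1}^{\nu_j},\qquad F_\nu\in\mathbb C[g_1,\dots,g_{m-1}].$$
Then
$$\sum_\nu\{H_{i,1},F_\nu\}_0\,H^\nu=0.\tag{10}$$

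Suppose $m=2$. The coefficient of $g_2^{\mathfrak m}$ in (10) gives $\sum_\nu[N_i,(\nabla_1F_\nu)^{\mathfrak m}]H^\nu=0$. The $H_{j,1}$ are algebraically independent over $\mathbb C[g_1]$, so each bracket vanishes. Hence $(\nabla_1F_\nu)^{\mathfrak m}\in\mathfrak c\cap\mathfrak m=0$, and $F_\nu\in S(\mathfrak z)$.

Suppose $m\ge3$. By (9), translating $g_m$ by an element of $\mathfrak c$ does not change $\{H_{i,1},F_\nu\}_0$. By (7), such translations give the $H_{j,m-1}$ arbitrary values. So every coefficient in (10) vanishes, and the induction hypothesis applies to each $F_\nu$. ∎

Since $E_c$ is Poisson central in $E_c\otimes S(\mathfrak z)$, Lemma 2 and the definition of good points give the following.

**Corollary 6.** *Every $D_x$ is maximal Poisson commutative in $R$. If $x=(c,y)$ is good, then $D_x$ is the Poisson centralizer of $E_c\cup(A_y)_2$.*

## 6. The quantum family

Limits need not commute with passage to the associated graded, because the degree of an element can drop in the limit. We first show that this causes no difficulty at good points.

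For $C\in T^{reg}$ we have $B(C)\cap Y_1=\mathbb C\oplus\mathfrak h=Y_1^{\mathfrak h}$, and hence $B(C)\subset Y^{\mathfrak h}$. Therefore
$$B(C)\cap Y_2\text{ is the full preimage of }(D_C)_2\text{ under the surjection }Y_2^{\mathfrak h}\to R_2^{\mathfrak h}.\tag{11}$$
This description passes to limits along any arc.

**Lemma 7.** *Let $C(\varepsilon)$ be an arc to a good point $x$, and put $B'_N=\lim\,(B(C(\varepsilon))\cap Y_N)$. Then $B'_N\cap Y_{N-1}=B'_{N-1}$.*

*Proof.* The union $B'=\bigcup B'_N$ is a commutative algebra containing $B(c)$. Give it the filtration induced from $Y$. Then $\operatorname{gr}B'$ is Poisson commutative. It contains $E_c$ by Lemma 3, and it contains $(D_x)_2$ by (11). So $\operatorname{gr}B'\subset D_x$ by Corollary 6. Thus
$$\dim(B'\cap Y_N)\le\sum_{r\le N}\dim(D_x)_r=\dim B'_N .$$
Hence $B'\cap Y_N=B'_N$ for all $N$, which implies the lemma. ∎

**Proposition 8.** *The spaces $B(C)\cap Y_N$ extend to subbundles $\mathcal B_N\subset X\times Y_N$. The symbol map gives exact sequences of vector bundles*
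$$0\to\mathcal B_{N-1}\to\mathcal B_N\to\mathcal D_N\to0.$$

*Proof.* Start with $\mathcal B_0=X\times\mathbb C$, and suppose $\mathcal B_{N-1}$ has been constructed. Let $\mathcal E$ be the vector bundle $(X\times Y_N)/\mathcal B_{N-1}$. Over $T^{reg}$, lifting a symbol to an element of $B(C)$ defines an algebraic homomorphism $\sigma:\mathcal D_N\to\mathcal E$. We claim that $\sigma$ is regular on $X$. Since $X$ is smooth, it suffices to exclude poles along divisors.

Suppose $\sigma$ has a pole of order $k\ge1$ along an irreducible component $\Delta$ of $X\setminus T^{reg}$. The set $X\setminus T^{reg}$ is a union of fibres of $\pi$. So good points are dense in it, and hence in $\Delta$.

Choose a good point $x\in\Delta$ and a local equation $\delta$ of $\Delta$ such that $\delta^k\sigma$ is regular and nonzero at $x$. Choose a local section $d$ of $\mathcal D_N$ with $(\delta^k\sigma d)(x)\ne0$. Lift $\delta^k\sigma d$ to a regular $Y_N$-valued function $b$ near $x$. Then $b(x)\notin\mathcal B_{N-1}(x)$.

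On the other hand, $b(C)\in B(C)$ for $C\in T^{reg}$, and the symbol $\delta^kd$ of $b$ vanishes at $x$. For any arc to $x$, Lemma 7 gives
$$b(x)\in B'_N\cap Y_{N-1}=B'_{N-1}=\mathcal B_{N-1}(x).$$
This contradiction proves the claim.

The composition of $\sigma$ with the symbol map is the inclusion of $\mathcal D_N$. So $\sigma$ is injective on every fibre. Take $\mathcal B_N$ to be the preimage of $\sigma(\mathcal D_N)$ in $X\times Y_N$. ∎

Put $B_x=\bigcup_N\mathcal B_N(x)$. By continuity it is a commutative subalgebra containing $B(c)$. By Proposition 8,
$$B_x\cap Y_N=\mathcal B_N(x),\qquad\operatorname{gr}B_x=D_x.$$
This proves the first sentence of (a).

**Proof of (b).** Lifts of free generators of $D_x$ freely generate $B_x$. By Corollary 6, $D_x$ is maximal Poisson commutative. If $b\in Y$ commutes with $B_x$, then its symbol lies in $D_x$. Subtracting an element of $B_x$ with the same symbol and using induction on the degree gives $b\in B_x$. ∎

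**Proof of (c).** For regular $\chi$, the quantum shift of argument algebra $\mathcal A_\chi\subset U(\mathfrak z)$ is commutative and satisfies $\operatorname{gr}\mathcal A_\chi=A(\mathfrak z,\chi)$ [R2, FFT]. The closure of this family is a family $\mathcal A_y$ parametrized by $y\in M_{\Phi_c}$ [HKRW, Theorem 10.8]. For reductive $\mathfrak z$ one takes the tensor product over the simple factors and the centre.

The operators $\rho_i^\circ(c)$ commute with $\mathfrak z$. By (Y2), $B(c)$ therefore commutes with $U(\mathfrak z)$.

First let $x=(c,[\chi])$ be good. By the limit of (11), $\mathcal A_\chi\cap Y_2\subset B_x$. So the centralizer of $B(c)\cup(\mathcal A_\chi\cap Y_2)$ in $Y$ contains $B_x$. By Corollary 6 its associated graded lies in $D_x$, so it equals $B_x$. This centralizer contains $\mathcal A_\chi$. Hence $\mathcal A_\chi\subset B_x$.

Now let $y$ be arbitrary. Good points are dense in the fibre, and the dimension of an intersection is upper semicontinuous. Therefore
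$$\dim\big(\mathcal B_N(x)\cap U(\mathfrak z)\big)\ge\sum_{r\le N}\dim(A_y)_r.$$
By (8), $\operatorname{gr}(B_x\cap U(\mathfrak g))\subset A_y$. So $B_x\cap U(\mathfrak g)$ lies in $U(\mathfrak z)$ and has associated graded $A_y$. Its filtered pieces thus form vector bundles on $M_{\Phi_c}$. They agree with those of $\mathcal A_\chi$ on a dense set, so $B_x\cap U(\mathfrak g)=\mathcal A_y$.

Lift the free generators of $E_c$ to $B(c)$, and let $\widehat E_c$ be the algebra generated by the lifts. Comparing symbols shows that multiplication $\widehat E_c\otimes U(\mathfrak z)\to Y$ is injective and that $B_x=\widehat E_c\otimes\mathcal A_y$.

Since $B(c)$ consists of $\mathfrak z$-invariants, it lies in $\widehat E_c\otimes ZU(\mathfrak z)$. By Lemma 3, $\operatorname{gr}B(c)\supset E_c\otimes S(\mathfrak z)^{\mathfrak z}$. Hence $B(c)=\widehat E_c\otimes ZU(\mathfrak z)$, and (c) follows. ∎

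## 7. The closed embedding

Consider the locally closed set of subspaces of $Y_3$ that meet each $Y_r$, $r\le 3$, in a prescribed dimension. On this set, taking the associated graded is a morphism. Since $X$ is projective, (a) follows once we show that $x\mapsto((D_x)_2,(D_x)_3)$ is injective and that $x\mapsto(D_x)_2$ is an immersion.

Identify $\mathfrak h\oplus\mathbb C^{\Phi^+}$ with $R_2^{\mathfrak h}/S^2\mathfrak h$ by
$$(h,(\ell_\alpha))\mapsto(h,g_2)-\tfrac12\sum_{\alpha\in\Phi^+}\ell_\alpha t_\alpha ,$$
and put $Q(x)=(D_x)_2/S^2\mathfrak h$. Since $\kappa_{-\alpha}=-\kappa_\alpha$, for $h\in\mathfrak h$ we have
$$\tfrac14(h,[g_1^{\mathfrak m},\kappa_cg_1^{\mathfrak m}])=-\tfrac12\sum_{\alpha\in\Phi^+\setminus\Phi_c}\kappa_\alpha(c)\alpha(h)t_\alpha.\tag{12}$$
So (6) gives, for $C\in T^{reg}$,
$$Q(C)=\{(h,(\kappa_\alpha(C)\alpha(h))_\alpha):h\in\mathfrak h\}.\tag{13}$$

For any $x=(c,y)$, the space $(D_x)_2$ is spanned by $(A_y)_2$ and the elements $\phi_c((h,v_2))$ with $h$ central in $\mathfrak z$. Hence
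$$Q(x)\cap\mathbb C^{\Phi^+}=Q_y:=(A_y)_2/S^2\mathfrak h\ \subset\ \mathbb C^{\Phi_c^+}.\tag{14}$$
The Casimir element of $\mathfrak z$ shows that $Q_y$ contains the indicator vector $\mathbf 1$ of $\Phi_c^+$.

For regular $\chi$ one has $Q_{[\chi]}=\{(\alpha(h)/\alpha(\chi))_{\alpha\in\Phi_c^+}:h\in\mathfrak h\}$; see [R1, §1]. Aguirre, Felder and Veselov [AFV, Theorem 4.4] proved that, for an irreducible root system, this map extends to a closed embedding of the De Concini–Procesi variety in the Grassmannian. Applying this to each component shows that $y\mapsto Q_y$ is a closed embedding of $M_{\Phi_c}$.

**Injectivity.** Suppose $x=(c,y)$ and $x'=(c',y')$ give the same subspaces in degrees $2$ and $3$. By (14), $Q_y=Q_{y'}$. Comparing supports gives $\Phi_c=\Phi_{c'}$, and then $y=y'$.

The element $(v_1,v_2)$ is half the coefficient of $z^3$ in $(v(z),v(z))$, so it lies in $I(\mathfrak z,0)$. By (6), the difference of its images under $\phi_c$ and $\phi_{c'}$ is
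$$\tfrac14\big(g_1^{\mathfrak z},[g_1^{\mathfrak m},(\kappa_c-\kappa_{c'})g_1^{\mathfrak m}]\big).$$
This element lies in $D_x\cap S(\mathfrak g)$, so by (8) it depends only on $g_1^{\mathfrak z}$. It vanishes when $g_1^{\mathfrak m}=0$, so it is zero.

By (12), $\kappa_\alpha(c)=\kappa_\alpha(c')$ for all $\alpha\notin\Phi_c$. Thus $e^\alpha(c)=e^\alpha(c')$ in $\mathbb P^1$ for every root, and $c=c'$.

**Immersion.** Let $\zeta\in T_xX$ satisfy $dQ(\zeta)=0$. This means that $\partial_\zeta s\in Q(x)$ for every local section $s$ of the bundle $Q$.

Let $\beta\in\Phi_c^+$. The function $\kappa_\beta^{-1}$ is regular near $c$ and vanishes at $c$. By (13), every local section $s=(h,\ell)$ satisfies $\beta(h)=\kappa_\beta^{-1}\ell_\beta$. In particular, $\beta(h)$ vanishes on $Q(x)$.

Take a section with $s(x)=(0,\mathbf 1)$ and differentiate this identity along $\zeta$. We get $d\kappa_\beta^{-1}(\zeta)=0$, that is, $de^\beta(\zeta)=0$. It follows that $de^\alpha(\zeta)=0$ for every root $\alpha$ in the span of $\Phi_c$.

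Now let $\alpha$ be a positive root outside that span. Choose $h\perp\Phi_c$ with $\alpha(h)\ne0$. Then $s=(h,(\kappa_\gamma\gamma(h))_\gamma)$ is a regular section near $x$. Its derivative $\partial_\zeta s$ has zero $\mathfrak h$-component, so by (14) it is supported on $\Phi_c^+$. Hence $d\kappa_\alpha(\zeta)=0$.

Applying the two cases to the simple roots gives $dq_i(\zeta)=0$ for all $i$. So $\zeta$ is tangent to the fibre $M_{\Phi_c}$. By (14), it is killed by the differential of $y\mapsto Q_y$. Hence $\zeta=0$. This proves (a). ∎

**Remark.** Degree $2$ does not suffice. In type $G_2$ there are two points $c,c^{-1}\in T$ with centralizer $\mathfrak{sl}_3$. For these points $E_c$ has no generators of degree at most $2$. So $B_{(c,y)}\cap Y_2=\mathcal A_y\cap Y_2=B_{(c^{-1},y)}\cap Y_2$.

## 8. Freeness

We bound the dimension of the zero set of the generators by showing that it is isotropic. The idea is modelled on the theorem that the global nilpotent cone is Lagrangian (Laumon, Ginzburg; see [Gi]).

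### 8.1. Specializing the Kirillov–Kostant form

Let $\mathfrak l=\mathfrak l_\Psi$, with connected group $L\subset G$ and Borel subalgebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Let $K\supset\mathbb C$ be a field with two $\mathbb C$-linear derivations $\partial_1,\partial_2$, and let $K_0$ be their common field of constants.

Call $v\in\mathfrak l(K)$ *isospectral* if there is $\lambda\in\mathfrak h(K_0)$ with $P(v)=P(\lambda)$ for all invariants $P$. Nilpotent elements are isospectral.

A fibre of the adjoint quotient consists of finitely many orbits. So an isospectral $v$ is a $\overline K$-point of an adjoint orbit defined over $\overline{K_0}$. The vectors $\partial_jv$ are tangent to this orbit, so $\partial_jv=[a_j,v]$ for some $a_j$. These are linear equations, so we can take $a_j\in\mathfrak l(K)$. Put
$$\omega(v)=(v,[a_1,a_2])\in K.$$
This is the Kirillov–Kostant form evaluated on $\partial_1v,\partial_2v$. It does not depend on the choice of the $a_j$, and it is unchanged by extension of the differential field. Also $\omega(tv)=t\,\omega(v)$ for $t\in K_0$.

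Let $g\in L(K)$ and $\gamma_j=g^{-1}\partial_jg$. Then $\partial_j(\operatorname{Ad}_gv)=\operatorname{Ad}_g[\gamma_j+a_j,v]$, and so
$$\omega(\operatorname{Ad}_gv)=\omega(v)+(v,[\gamma_1,\gamma_2])+(\gamma_1,\partial_2v)-(\gamma_2,\partial_1v).\tag{15}$$

For every adjoint orbit $O$ and every $\lambda\in\mathfrak h$, all subvarieties of $O\cap(\lambda+\mathfrak n)$ are isotropic in $O$ [CG, Theorem 3.3.7 and Proposition 1.3.30]. By the Lefschetz principle this also holds over $\overline{K_0}$. The $\mathfrak h$-component of an isospectral element of $\mathfrak b(K)$ lies in $W_\Psi\lambda$, so it is constant. Therefore
$$\omega(b)=0\quad\text{for every isospectral }b\in\mathfrak b(K).\tag{16}$$

**Lemma 9.** *Let $\mathcal O\supset\mathbb C$ be a discrete valuation ring with fraction field $K$, stable under $\partial_1,\partial_2$. If $v\in\mathfrak l(\mathcal O)$ is isospectral, then $\omega(v)\in\mathcal O$. If the maximal ideal is also stable, then the reduction $\bar v$ is isospectral and $\omega(\bar v)=\overline{\omega(v)}$.*

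*Proof.* The eigenvalues of $\operatorname{ad}v$ on $\mathfrak g$ lie in $K$. So $v$ lies in the Lie algebra of a connected commutative $K$-split subgroup of $L$. This subgroup fixes a $K$-point of the flag variety [Bo, Proposition 15.2].

By properness, that point extends to an $\mathcal O$-point. It lifts to some $g\in L(\mathcal O)$, because the projection from $L$ to its flag variety is Zariski locally trivial. Thus $v=\operatorname{Ad}_gb$ with $b\in\mathfrak b(\mathcal O)$. By (15) and (16),
$$\omega(v)=(b,[\gamma_1,\gamma_2])+(\gamma_1,\partial_2b)-(\gamma_2,\partial_1b)\in\mathcal O.$$

If the maximal ideal is stable, then $\bar v=\operatorname{Ad}_{\bar g}\bar b$, and the $\mathfrak h$-component of $\bar b$ is constant. So $\bar v$ is isospectral, and the same formula computes $\omega(\bar v)$. ∎

Extend the derivations to $K(w)$ and $K((w))$ coefficientwise, so that $\partial_jw=0$.

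**Lemma 10.** *Let $v(w)\in\mathfrak l(K[w])$ have degree at most $N$. Suppose $P(v(w))=P(\lambda)$ for some $\lambda\in\mathfrak h$ and all invariants $P$. Then $\omega(v(w))$ is a polynomial in $w$ of degree at most $N$. Its value at $w_0\in\mathbb C$ is $\omega(v(w_0))$. Its coefficient of $w^N$ is $\omega$ of the coefficient of $w^N$ in $v(w)$.*

*Proof.* The local rings of $K[w]$ at all maximal ideals are stable under the derivations. So Lemma 9 gives $\omega(v(w))\in K[w]$. For the other assertions, apply the second part of Lemma 9 to $v(w)$ at $w=w_0$, and to $w^{-N}v(w)$ at $w=\infty$. ∎

**Lemma 11.** *Let $y\in M_\Psi$. If all homogeneous elements of $A_y$ of positive degree vanish at $v\in\mathfrak l(K)$, then $v$ is nilpotent and $\omega(v)=0$.*

*Proof.* We use induction on $|\Psi|$, with the notation of §3. If $\Psi=\emptyset$, then $v=0$.

Otherwise $P(\eta_0+wv)=P(\eta_0)$ for all invariants $P$, so $v$ is nilpotent. Since $\omega(\eta_0)=0$, Lemma 10 gives
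$$\omega(\eta_0+wv)=w\,\omega(v).$$

By (1) we can write $\eta_0+wv=\operatorname{Ad}_g(\eta_0+wv'(w))$, where $g\in L(K[[w]])$, $g\equiv1\pmod w$, and $v'(w)\in\mathfrak l_1(K[[w]])$ satisfies $v'(0)=v^{\mathfrak l_1}$. By (2) and the equality $I(\mathfrak l_1,\eta_0)=I(\mathfrak l_1,0)$, the element $v'(w)$ is nilpotent in $\mathfrak l_1$.

Since $\eta_0$ is central in $\mathfrak l_1$, the definition of $\omega$ gives $\omega(\eta_0+wv')=w\,\omega(v')$, where $\omega(v')$ is computed in $\mathfrak l_1$. In (15), both $\gamma_j$ and $\partial_j(\eta_0+wv')$ are divisible by $w$. Using Lemma 9 for $K[[w]]$, we obtain
$$w\,\omega(v)\equiv w\,\omega(v')\equiv w\,\omega(v^{\mathfrak l_1})\pmod{w^2}.$$
Finally, $\omega(v^{\mathfrak l_1})=0$ by induction, because $A_{y'}\subset A_y$. ∎

### 8.2. Proof of (d)

Let $x=(c,y)$, and let $b=\sum d_i=|\Phi_c^+|+n$. Fix $N\ge0$, and identify $\mathfrak z^{N+1}$ with the space of polynomials
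$$v(w)=v_1+v_2w+\dots+v_{N+1}w^N.$$
Consider the following $(N+1)b$ homogeneous functions on this space:

* the $b$ free generators of $A_y$, evaluated at $v_1$;
* the coefficients of $w^k$ in $P_i(v(w))$, for $1\le i\le n$ and $1\le k\le Nd_i$.

Let $S$ be an irreducible component of their zero set. Since $P_i\in A_y$, the polynomial $v(w)$ is nilpotent for all $w$ at every point of $S$.

Take $K=\mathbb C(S)$ with any two derivations, and let $v(w)$ be the generic point of $S$. By Lemmas 10 and 11, $\omega(v(w))$ is a polynomial of degree at most $N$ that vanishes at $w=0$. Its $(N+1)$-st finite difference is zero, so
$$\sum_{j=1}^{N+1}(-1)^j\binom{N+1}{j}\,\omega(v(j))=0.\tag{17}$$

The linear isomorphism $v\mapsto(v(1),\dots,v(N+1))$ embeds a dense open subset of $S$ in a product $\prod_jO_j$ of nilpotent orbits. Since the derivations were arbitrary, (17) says that this subset is isotropic for the symplectic form $\sum_j(-1)^j\binom{N+1}j\omega_{O_j}$. Hence
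$$\dim S\le(N+1)|\Phi_c^+|=\dim\mathfrak z^{N+1}-(N+1)b.$$

So our $(N+1)b$ homogeneous functions form a regular sequence, and so does any subset of them. One such subset consists of the generators of $A_y$ and the $H_{i,k}$ with $1\le k\le N$. Therefore $\mathbb C[v_1,\dots,v_{N+1}]$ is free over $A_y[H_{i,k}:1\le k\le N]$.

By (4), $R$ is flat over the image of each of these subalgebras under $\phi_c$. It is therefore flat over their union $D_x$. A flat, nonnegatively graded module over a connected graded algebra has a homogeneous basis. Lifting such a basis of $R$ to $Y$ gives a basis of $Y$ as a left $B_x$-module, and also as a right $B_x$-module. This completes the proof of the Theorem. ∎

The case $c=1$, $N=0$ of this argument gives the following.

**Corollary 12.** *For every $y\in M_\Phi$, $S(\mathfrak g)$ is free over $A_y$, and $U(\mathfrak g)$ is free as a left and as a right $\mathcal A_y$-module.*
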